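\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title{A Short Proof of a Power-Saving Bound for a Complexity One Polynomial Progression over $\Z/N\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix linearly independent $P,Q\in\Z[y]$ with zero constant terms, and let $N$ be prime. We prove that the normalized count of progressions $(x,x+P(y),x+Q(y),x+P(y)+Q(y))$ in a subset of $\Z/N\Z$ agrees with the normalized count of parallelograms $(x,x+a,x+b,x+a+b)$ up to an error $O(N^{-c})$. Leng obtained this asymptotic with an iterated logarithmic error, and later with error $O(\exp(-\log^c N))$, using the $U^3$ inverse theorem and the equidistribution theory of nilsequences. Our proof uses neither. It works with a Freiman homomorphism supplied by the Balog--Szemer\'edi--Gowers theorem, a correlation inequality for functions that are positive definite in each variable, and a short lemma of linear algebra.
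\end{abstract}

\section{Introduction}

By a theorem of Szemer\'edi \cite{Sz}, dense sets of integers contain arithmetic progressions of every length. Gowers \cite{G} proved this with reasonable bounds, and the uniformity norms that he introduced have become the standard tool for counting patterns in dense sets.

\subsection{Polynomial Progressions}

Bergelson and Leibman \cite{BL} extended Szemer\'edi's theorem to the patterns $(x,x+P_1(y),\dots,x+P_k(y))$, where the $P_i$ are integer polynomials vanishing at zero. Over $\Z/N\Z$ with $N$ prime, these patterns can be counted with a power-saving error when the $P_i$ are linearly independent. This was shown for $(x,x+y,x+y^2)$ by Bourgain and Chang \cite{BC}, and for $k=2$ by Peluse \cite{P0} and by Dong, Li, and Sawin \cite{DLS}. Peluse \cite{P1} treated all $k$ by introducing the \emph{degree lowering} method.

\subsection{The True Complexity Problem}

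Following Gowers and Wolf \cite{GW1}, one can ask for the least $s$ such that the $U^s$ norm controls a given pattern. Throughout, $P,Q\in\Z[y]$ are linearly independent and $P(0)=Q(0)=0$. For functions on $\Z/N\Z$, put
\begin{align*}
\Lambda(f_0,f_1,f_2,f_3)&=\E_{x,y}\,f_0(x)f_1(x+P(y))f_2(x+Q(y))f_3(x+P(y)+Q(y)),\\
\Lambda^1(f_0,f_1,f_2,f_3)&=\E_{x,a,b}\,f_0(x)f_1(x+a)f_2(x+b)f_3(x+a+b).
\end{align*}
Kuca \cite{K} showed that the $U^2$ norm controls $\Lambda$ and that $\Lambda=\Lambda^1+o(1)$ on bounded functions. The main theorem of Leng \cite[Theorem 3]{L1} bounds this error by the reciprocal of an iterated logarithm of $N$. Its proof combines degree lowering with the $U^3$ inverse theorem \cite{GT1} and quantitative equidistribution on nilmanifolds \cite{GT2}. Leng \cite{L2} later reduced the error to $O(\exp(-\log^cN))$ by running the same argument with a stronger equidistribution theorem. This is the best earlier bound known to us.

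\subsection{Main New Results}

We give an elementary proof of Leng's theorem. It yields the polynomial bounds asked for in \cite[Section 1.4]{L1} for this pattern. Below, $c>0$ and the implied constants depend only on $P$ and $Q$.

\begin{theorem}\label{count}
For every prime $N$ and all $1$-bounded $f_0,f_1,f_2,f_3\colon\Z/N\Z\to\C$,
\[
\Lambda(f_0,f_1,f_2,f_3)=\Lambda^1(f_0,f_1,f_2,f_3)+O(N^{-c}).
\]
\end{theorem}

We deduce this from a polynomial form of \cite[Theorem 4]{L1}.

\begin{theorem}\label{control}
Under the same hypotheses,
\[
|\Lambda(f_0,f_1,f_2,f_3)|\ll\|f_3\|_{U^2}^{c}+N^{-c}.
\]
\end{theorem}

\begin{corollary}
If $A\subseteq\Z/N\Z$ contains no four distinct points of the form $x$, $x+P(y)$, $x+Q(y)$, $x+P(y)+Q(y)$, then $|A|\ll N^{1-c}$.
\end{corollary}

\begin{proof}
The four points are distinct for all but $O(1)$ values of $y$, so $\Lambda(1_A,1_A,1_A,1_A)\ll1/N$. On the other hand, $\Lambda^1(1_A,1_A,1_A,1_A)=\|1_A\|_{U^2}^4\ge(|A|/N)^4$. Now apply Theorem \ref{count}.
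\end{proof}

We keep two features of the earlier proofs. The first is Peluse's degree lowering, which reduces everything to one step from $U^3$ to $U^2$. The second is Leng's substitution of $P(y)$ and $Q(y)$ into the edges of a cube, which produces a weighted three-term average. The new part is the way we finish the step from $U^3$ to $U^2$, in Section \ref{sec:phase}. We need no nilmanifolds, Bohr sets, Freiman's theorem or regularity lemma. The second degree lowering induction in \cite[Section 6]{L1} is replaced by one application of Cauchy--Schwarz.

Four results are quoted without proof. Two are the three-term count (Theorem \ref{three}) and the PET bound (Lemma \ref{pet}), both from \cite{P1} and both also assumed in \cite{L1}. The others are the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality, stated in Appendix \ref{app}.

\subsection{Bounds}

The proof has boundedly many steps, each of which loses a fixed power. The exponent $c$ is therefore effective, but it is very small and we do not compute it.

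\section{Notation}

Our conventions are as follows.
\begin{itemize}
\item $\F=\Z/N\Z$, $e(x)=\exp(2\pi ix/N)$, and $[m]=\{1,\dots,m\}$. Averages are over $\F$ or a power of $\F$. Inside an average over $y$ we abbreviate $P(y),Q(y)$ to $P,Q$.
\item A function is \emph{$1$-bounded} if its modulus is at most $1$. We write $\mathcal C$ for complex conjugation, and $\wh f(\xi)=\E_xf(x)e(-\xi x)$.
\item $\Delta_hf(x)=f(x+h)\ol{f(x)}$ and $\partial_hf(x)=f(x+h)-f(x)$. For $h\in\F^s$ we put $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$.
\item For $u\in\F^m$ and $S\subseteq[m]$ we put $u_S=\prod_{j\in S}u_j$. For sets $S_1,S_2,\dots$ we put $S_I=\bigcup_{i\in I}S_i$.
\end{itemize}
The Gowers norms are given by $\|f\|_{U^s}^{2^s}=\E_{h\in\F^s}\E_x\Delta_hf(x)$. They increase with $s$, and for $1$-bounded $f$,
\begin{equation}\label{u2}
\|\wh f\|_\infty^4\le\|f\|_{U^2}^4=\sum_\xi|\wh f(\xi)|^4\le\|\wh f\|_\infty^2.
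\end{equation}

A function $W\colon\F^m\to\C$ is of \emph{lower order} if it is a convex combination of products $b_1\cdots b_m$, where $b_j$ is $1$-bounded and does not depend on the $j$th variable. This class is closed under products and conjugation. For $M\colon\F^m\to\C$ and $h\in\F^m$, let
\[
\square M(h)=\E_{u}\prod_{\omega\in\{0,1\}^m}\mathcal C^{m-|\omega|}M(u_1+\omega_1h_1,\dots,u_m+\omega_mh_m).
\]
Applying Cauchy--Schwarz once in each variable gives the usual box norm inequality: for $W$ of lower order,
\begin{equation}\label{box}
|\E_uW(u)M(u)|^{2^m}\le\E_h\,\square M(h).
\end{equation}

From Section \ref{sec:pet} onwards we fix $0<\delta\le1/2$ and call a quantity \emph{large} if it is at least $\delta^C$. Here $C$ depends only on $P,Q$ and may change between occurrences. In a statement ``if $X$ is large then $Y$ is large'', the exponent for $Y$ also depends on the exponent for $X$. We assume there that
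\begin{equation}\label{Nbig}
N\ge\delta^{-C_0}
\end{equation}
for a sufficiently big $C_0=C_0(P,Q)$, chosen last. Thus a large quantity stays large after an error $O(N^{-c})$, and the finitely many nonzero integer constants in the proof are nonzero in $\F$.

\section{An Overview of the Proof}

This section is motivation only.

\subsection{Theorem \ref{control} implies Theorem \ref{count}}

When $f_3$ is a character, it can be absorbed into $f_0,f_1,f_2$, and the three-term count gives $\Lambda\approx\Lambda^1$. So the difference of the dual functions of $\Lambda$ and $\Lambda^1$ has small Fourier coefficients. Applying Theorem \ref{control} to this difference shows that it is small in $L^2$.

\subsection{A Sketch of Theorem \ref{control}}

After degree lowering, the task is to rule out quadratic structure in a dual function. Take $P=y$ and $Q=y^2$, and model that structure by a symmetric form $B(a,b)$ that is additive in each variable. The obstruction is that $B(y,y^2)$ might behave like a polynomial of degree less than three. Differencing three times, we would then find that
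\[
T(a,b,c)=B(a,bc)+B(b,ca)+B(c,ab)
\]
is biased, meaning that $\E\,e(T)$ is not small. We want to deduce that $B$ is biased.

Bias survives taking sums and differences of forms, and it survives replacing a variable by a product of new variables. Take five variables, and write $B_S=B(u_S,u_{[5]\setminus S})$. By the symmetry of $B$, the form $R(S,S')=B_S+B_{S'}+B_{S\cup S'}$ is an instance of $T$ for any disjoint nonempty $S,S'\subseteq[4]$. Omitting braces, we have
\[
R(12,34)-R(1,234)+R(2,34)=B_{12}+2B_{34}-B_1+B_2.
\]
Adding the same identity with $1$ and $2$ exchanged shows that $2B_{12}+4B_{34}$ is biased. By symmetry so is $4B_{12}+2B_{34}$, and hence so is $6B_{12}$. Lemma \ref{algebra} does this for all degrees.

In the actual proof, $B$ is additive only on a dense set and is only approximately symmetric. Positive definiteness lets us carry out the same calculation anyway.

\section{From True Complexity to Szemer\'edi's Theorem}

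We use the following case of \cite[Theorem 2.1]{P1}; see also \cite{P0,DLS}.

\begin{theorem}\label{three}
There is $\gamma=\gamma(P,Q)>0$ such that, for all $1$-bounded $g_0,g_1,g_2$,
\[
\E_{x,y}\,g_0(x)g_1(x+P)g_2(x+Q)=(\E g_0)(\E g_1)(\E g_2)+O(N^{-\gamma}).
\]
\end{theorem}

Define the dual function $D=\mathcal D(f_0,f_1,f_2)$ by
\[
D(x)=\E_y\,f_0(x-P-Q)f_1(x-Q)f_2(x-P),
\]
so that $\Lambda(f_0,f_1,f_2,f_3)=\E\,Df_3$. Since $x+P+Q=(x+P)+(x+Q)-x$, Theorem \ref{three} gives
\begin{equation}\label{Dhat}
\wh D(\xi)=\wh{f_0}(-\xi)\wh{f_1}(\xi)\wh{f_2}(\xi)+O(N^{-\gamma})
\end{equation}
uniformly in $\xi$. We will repeatedly feed a dual function back into the average that defines it. This device is called \emph{stashing} in \cite{M}, and it is applied to a difference of two counting operators in \cite{PSS}.

\begin{proof}[Proof of Theorem \ref{count} assuming Theorem \ref{control}]
Let $D^1(x)=\E_{a,b}f_0(x-a-b)f_1(x-b)f_2(x-a)$, so that $\Lambda^1(f_0,f_1,f_2,f_3)=\E\,D^1f_3$. Then $\wh{D^1}(\xi)$ is exactly the main term of \eqref{Dhat}. By \eqref{u2}, the $1$-bounded function $g=(D-D^1)/2$ has $\|g\|_{U^2}\ll N^{-\gamma/2}$. Now
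\[
2\,\E|g|^2=\Lambda(f_0,f_1,f_2,\ol g)-\Lambda^1(f_0,f_1,f_2,\ol g).
\]
The first term is $O(N^{-c\gamma/2}+N^{-c})$ by Theorem \ref{control}. The second has modulus at most $\sum_\xi|\wh{D^1}(\xi)||\wh g(\xi)|\le\|\wh g\|_\infty\ll N^{-\gamma}$. Since $|(\Lambda-\Lambda^1)(f_0,f_1,f_2,f_3)|=2|\E\,gf_3|\le2(\E|g|^2)^{1/2}$, the theorem follows.
\end{proof}

\section{PET Induction and Degree Lowering}\label{sec:pet}

The polynomials $0,P,Q,P+Q$ have nonconstant pairwise differences. The PET induction of \cite{BL}, in the form \cite[Proposition 2.2]{P1}, therefore gives control by some Gowers norm.

\begin{lemma}\label{pet}
There are $s_0\ge2$ and $c>0$, depending only on $P,Q$, such that for all $1$-bounded $f_0,\dots,f_3$,
\[
|\Lambda(f_0,f_1,f_2,f_3)|\ll\min_i\|f_i\|_{U^{s_0}}^c+N^{-c}.
\]
\end{lemma}

Next is Peluse's dual-difference interchange \cite{P1}.

\begin{lemma}\label{interchange}
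For $s\ge1$ and any functions $F_y\colon\F\to\C$, $y\in\F$,
\[
\|\E_yF_y\|_{U^{s+1}}^{2^{s+1}}\le\E_{h\in\F}\|\E_y\Delta_hF_y\|_{U^s}^{2^s}.
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\E_{k\in\F^s}\Big|\E_{(y_\omega)}\E_x\prod_{\omega\in\{0,1\}^s}\mathcal C^{s-|\omega|}F_{y_\omega}(x+\omega\cdot k)\Big|^2.
\]
Move $\E_{(y_\omega)}$ outside the square by Cauchy--Schwarz, and use $|\E_xG(x)|^2=\E_{h,x}\Delta_hG(x)$. The result is the right side.
\end{proof}

The main step, proved in Section \ref{sec:phase}, is the following.

\begin{proposition}\label{key}
Let $f_0,f_1,f_2$ be $1$-bounded. If $\|\mathcal D(f_0,f_1,f_2)\|_{U^3}$ is large, then $\|f_0\|_{U^2}$ is large.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{control} assuming Proposition \ref{key}]
Let $(H_s)$ be the following statement: for all $1$-bounded $f_i$, if $|\Lambda(f_0,f_1,f_2,f_3)|$ is large, then $\|f_0\|_{U^s}$ and $\|f_3\|_{U^s}$ are large. Lemma \ref{pet} gives $(H_{s_0})$. We show that $(H_{s+1})$ implies $(H_s)$ for $s\ge2$.

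Suppose that $|\Lambda(f_0,f_1,f_2,f_3)|$ is large. By Cauchy--Schwarz, so is $\E|D|^2=\Lambda(f_0,f_1,f_2,\ol D)$. Hence $\|D\|_{U^{s+1}}$ is large by $(H_{s+1})$. Applying Lemma \ref{interchange} $s-2$ times gives
\[
\|D\|_{U^{s+1}}^{2^{s+1}}\le\E_{h\in\F^{s-2}}\|\mathcal D(\Delta_hf_0,\Delta_hf_1,\Delta_hf_2)\|_{U^3}^8.
\]
By Proposition \ref{key}, $\|\Delta_hf_0\|_{U^2}$ is large for a large proportion of $h$. So $\|f_0\|_{U^s}^{2^s}=\E_h\|\Delta_hf_0\|_{U^2}^4$ is large. The substitution $x\mapsto x-P-Q$ reverses the order of $f_0,\dots,f_3$ and replaces $(P,Q)$ by $(-P,-Q)$, so the same argument applies to $f_3$.

Thus $(H_2)$ holds. If $\Lambda(f_0,f_1,f_2,f_3)\ne0$, let $\delta$ be half its modulus. Then either \eqref{Nbig} fails or $\|f_3\|_{U^2}\ge\delta^C$, and either alternative gives the theorem.
\end{proof}

\section{Bias of the Bilinear Phase}\label{sec:phase}

We now prove Proposition \ref{key}. Exchanging $(P,f_1)$ with $(Q,f_2)$ if necessary, write
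\[
d=\deg P\le r=\deg Q,\qquad n=d+r.
\]
Let $c_1$ be $-d!$ times the leading coefficient of $P$, and let $c_2$ be $r!$ times that of $Q$.

\subsection{Biased Phases}

Call $\Phi\colon\F^m\to\C$ \emph{separately positive definite} (s.p.d.) if, whenever all variables but one are fixed, it is a nonnegative combination of characters in the remaining variable. Products, conjugates and averages of s.p.d.\ functions are s.p.d. Every $\square M$ is s.p.d., since as a function of $h_j$ it is an average of functions of the form $\E_xg(x+h_j)\ol{g(x)}=\sum_\xi|\wh g(\xi)|^2e(\xi h_j)$.

The next lemma is modelled on Lovett's theorem that analytic rank is subadditive \cite{Lo}, which sharpened an inequality of Gowers and Wolf \cite{GW2}. Lovett's theorem is the same inequality for phases of multilinear forms.

\begin{lemma}\label{correlation}
If $\Phi,\Psi\colon\F^m\to\C$ are s.p.d., then $\E\,\Phi\Psi\ge(\E\Phi)(\E\Psi)$.
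\end{lemma}

\begin{proof}
For $m=1$ we have $\E\,\Phi\Psi=\sum_\xi\wh\Phi(\xi)\wh\Psi(-\xi)\ge\wh\Phi(0)\wh\Psi(0)$. For $m>1$, apply this in the last variable, and then apply induction to the s.p.d.\ functions $\E_{u_m}\Phi$ and $\E_{u_m}\Psi$.
\end{proof}

\begin{definition}
A function $\theta\colon\F^m\to\F$ is \emph{biased} if there is $W$ of lower order such that $We(\theta)$ is s.p.d.\ and has large mean.
\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item[(a)] If $\theta,\theta'\colon\F^m\to\F$ are biased, then so are $-\theta$ and $\theta+\theta'$.
\item[(b)] Let $\theta\colon\F^k\to\F$ be biased, let $m=O(1)$, and let $S_1,\dots,S_k$ be a partition of $[m]$ into nonempty sets. Then $u\mapsto\theta(u_{S_1},\dots,u_{S_k})$ is biased on $\F^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by conjugation and Lemma \ref{correlation}. For (b), substitute $h_i=u_{S_i}$ into $W(h)e(\theta(h))$. For $j\in S_i$, a character in $h_i$ becomes a (possibly trivial) character in $u_j$, and a function independent of $h_i$ becomes independent of $u_j$. So the result is s.p.d.\ and its weight is of lower order. Its mean changes by $O(1/N)$, because the $u_{S_i}$ are independent and within $O(1/N)$ of uniform in total variation.
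\end{proof}

\subsection{Two Sources of Bias}

Let $D=\mathcal D(f_0,f_1,f_2)$ have large $U^3$ norm, and put $L=2^n$. By an argument of Gowers (Lemma \ref{freiman}), there are a set $A\subseteq\F$ of large density and a Freiman homomorphism $\phi\colon A\to\F$ of order $2L$ such that
\begin{equation}\label{spectrum}
|\wh{\Delta_aD}(\phi(a))|\text{ is large for every }a\in A.
\end{equation}
The Freiman property says that the rule
\[
\beta\Big(\sum_{i=1}^L(a_i-a_i')\Big)=\sum_{i=1}^L\big(\phi(a_i)-\phi(a_i')\big)\qquad(a_i,a_i'\in A)
\]
defines a function on $LA-LA$. Extend $\phi$ and $\beta$ to $\F$ by zero. Then $\beta(0)=0$, $\beta(a-a')=\phi(a)-\phi(a')$ for $a,a'\in A$, and
\begin{equation}\label{additive}
\beta(\pm v_1\pm\dots\pm v_k)=\pm\beta(v_1)\pm\dots\pm\beta(v_k)\qquad(v_i\in A-A,\ k\le L),
\end{equation}
with the same signs on both sides. Define
\[
B(a,b)=\beta(c_1a)\,b,\qquad w(a)=\E_t1_A(t+a)1_A(t)=\sum_\xi|\wh{1_A}(\xi)|^2e(\xi a).
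\]
The function $w$ takes values in $[0,1]$, is supported on $A-A$, and has large mean. Its Fourier coefficients are nonnegative and sum to at most $1$.

The first source of bias is the symmetry argument of Green and Tao \cite{GT1} and Samorodnitsky \cite{Sa}.

\begin{lemma}\label{symmetry}
The function $c_1(B(a,b)-B(b,a))$ is biased on $\F^2$. Moreover, $\E_aw(a)|\wh{\Delta_aD}(\beta(a))|^2$ is large.
\end{lemma}

\begin{proof}
By \eqref{spectrum}, there is a $1$-bounded $\lambda$ supported on $A$ for which $\E_x\ol{D(x)}\,\E_a\lambda(a)D(x+a)e(-\phi(a)x)$ is large. By Cauchy--Schwarz, so is
\begin{equation}\label{cs}
\E_{a,a'}\lambda(a)\ol{\lambda(a')}\,\E_xD(x+a)\ol{D(x+a')}\,e\big(-(\phi(a)-\phi(a'))x\big).
\end{equation}
For $a,a'\in A$, the inner average has modulus $|\wh{\Delta_{a-a'}D}(\beta(a-a'))|$. Thus $\E_aw(a)|\wh{\Delta_aD}(\beta(a))|$ is large, and Cauchy--Schwarz gives the second assertion.

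Now substitute $x=z-a-a'$ in \eqref{cs}. For fixed $z$, the summand is a $1$-bounded function of $a$, times a $1$-bounded function of $a'$, times
\[
M(a,a')=1_A(a)1_A(a')\,e\big(\phi(a)a'-\phi(a')a\big).
\]
By \eqref{box}, the s.p.d.\ function
\[
\square M(a,b)=w(a)w(b)\,e\big(\beta(a)b-\beta(b)a\big)
\]
has large mean. Replacing $(a,b)$ by $(c_1a,c_1b)$ gives the first assertion.
\end{proof}

The second source of bias is the fact that $D$ is a dual function. To use it we need a statement about weighted three-term averages. A version of it appears in \cite[Section 6]{L1}, and we give a shorter proof.

\begin{lemma}\label{weighted}
Let $g_0,g_1,g_2,K$ be $1$-bounded. If $|\E_{x,y}\,g_0(x)g_1(x+P)g_2(x+Q)K(y)|$ is large, then $\|K\|_{U^n}$ is large.
\end{lemma}

\begin{proof}
Put $G(x)=\E_yg_1(x+P)g_2(x+Q)K(y)$, so that $\E|G|^2$ is large. By Cauchy--Schwarz in $y$ and Theorem \ref{three},
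\begin{align*}
(\E|G|^2)^2&\le\E_y\big|\E_x\ol{G(x)}g_1(x+P)g_2(x+Q)\big|^2\\
&=\E_h\E_{x,y}\,\ol{\Delta_hG(x)}\,\Delta_hg_1(x+P)\,\Delta_hg_2(x+Q)\\
&\le\E_h|\E_x\Delta_hG(x)|+O(N^{-\gamma})\le\|G\|_{U^2}^2+O(N^{-\gamma}).
\end{align*}
So some $|\wh G(\xi)|$ is large, by \eqref{u2}. On the other hand,
\[
\wh G(\xi)=\sum_{\eta+\eta'=\xi}\wh{g_1}(\eta)\wh{g_2}(\eta')\,\E_yK(y)e(\eta P+\eta'Q).
\]
Each average over $y$ has modulus at most $\|Ke(\eta P+\eta'Q)\|_{U^n}$, which equals $\|K\|_{U^n}$ because $r<n$. Hence $|\wh G(\xi)|\le\|K\|_{U^n}$ by Cauchy--Schwarz and Parseval.
\end{proof}

\begin{lemma}\label{weyl}
The function $T(h)=c_2\sum_{I\subseteq[n],\,|I|=d}B(h_I,h_{[n]\setminus I})$ is biased on $\F^n$.
\end{lemma}

\begin{proof}
Expanding the square in Lemma \ref{symmetry}, we see that
\[
\E_{x,a,b}\,D(x)\ol{D(x+a)}\,\ol{D(x+b)}D(x+a+b)\,w(a)e(-\beta(a)b)
\]
is large. Insert the definition of the first factor $D(x)$, and substitute $(x,a,b)\mapsto(x+P+Q,\,a-P,\,b-Q)$. The average becomes
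\[
\E_{a,b}\E_{x,y}\,g_0(x)g_1(x+P)g_2(x+Q)K(y),
\]
where
\begin{gather*}
g_0(x)=f_0(x)D(x+a+b),\qquad g_1(x)=f_1(x)\ol{D(x+b)},\qquad g_2(x)=f_2(x)\ol{D(x+a)},\\
K(y)=w(p(y))\,e\big(\beta(p(y))q(y)\big),\qquad p=a-P,\qquad q=Q-b.
\end{gather*}
By Lemma \ref{weighted}, we may fix $a,b$ so that $\|K\|_{U^n}$ is large. In other words, $\Phi(h)=\E_y\Delta_hK(y)$ has large mean on $\F^n$. It is s.p.d., being $\square M$ for $M(u)=K(u_1+\dots+u_n)$.

We compute $\Phi$. Write $\partial_I=\prod_{i\in I}\partial_{h_i}$. The Leibniz rule gives
\[
\partial_{[n]}\big((\beta\circ p)\,q\big)(y)=\sum_{I\subseteq[n]}\partial_I(\beta\circ p)(y)\cdot\partial_{[n]\setminus I}\,q\Big(y+\sum_{i\in I}h_i\Big).
\]
If $\Delta_hK(y)\ne0$, then $p(y+\omega\cdot h)\in A-A$ for all $\omega\in\{0,1\}^n$, so $\partial_I(\beta\circ p)(y)=\beta(\partial_Ip(y))$ by \eqref{additive}. The terms with $|I|>d$ then vanish because $\deg p=d$. Those with $|I|<d$ vanish because $\deg q=n-d$. A term with $|I|=d$ equals $\beta(c_1h_I)\,c_2h_{[n]\setminus I}$. Therefore
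\[
\Phi(h)=W(h)e(T(h)),\qquad W(h)=\E_y\prod_{\omega\in\{0,1\}^n}w(p(y+\omega\cdot h)).
\]
Expanding $w$ in its Fourier series writes $W$ as a nonnegative combination, of total mass at most $1$, of phases of polynomials in $h$ of degree at most $d$. Since $d<n$, every monomial of such a polynomial omits some $h_i$. So $W$ is of lower order.
\end{proof}

\subsection{A Lemma of Linear Algebra}

\begin{lemma}\label{algebra}
Consider the $\mathbb Q$-vector space with one basis vector $\langle S\rangle$ for each finite set $S$ of positive integers. The vector $\langle[r]\rangle$ lies in the span of the vectors
\begin{equation}\label{relation}
\sum_{\substack{I\subseteq[n-1]\\|I|=d}}\langle S_I\rangle+\sum_{\substack{I\subseteq[n-1]\\|I|=r}}\langle S_I\rangle,
\end{equation}
where $S_1,\dots,S_{n-1}$ range over disjoint nonempty finite sets.
\end{lemma}

\begin{proof}
Let $\psi$ be a linear functional that vanishes on all the vectors \eqref{relation}. For disjoint finite sets $S$ and $U$, put
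\[
\psi_U(S)=\sum_{V\subseteq U}(-1)^{|U\setminus V|}\psi\langle S\cup V\rangle.
\]
We show by downward induction on $|U|$ that $\psi_U(S)=0$ whenever $|U|\le r\le|S|$. The case $U=\emptyset$ gives $\psi\langle[r]\rangle=0$, which proves the lemma.

First let $U=\{j_1,\dots,j_r\}$ have size $r$. Split $S$ into nonempty sets $S_1,\dots,S_r$, and choose $S_{r+1},\dots,S_{n-1}$ outside $S\cup U$. Apply $\psi$ to \eqref{relation} with $S_i$ replaced by $S_i\cup(V\cap\{j_i\})$ for $i\le r$, and take the alternating sum over $V\subseteq U$. The term indexed by $I$ cancels unless $I\supseteq[r]$, that is, unless $I=[r]$. What remains is $\psi_U(S)$, or twice this if $d=r$. So $\psi_U(S)=0$.

Now let $|U|<r$, and consider only sets $S,S'$ of size at least $r$ that are disjoint from $U$. For $j\notin S\cup U$, the induction hypothesis gives
\[
\psi_U(S\cup\{j\})-\psi_U(S)=\psi_{U\cup\{j\}}(S)=0.
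\]
Hence $\psi_U(S)=\psi_U(S\cup S')=\psi_U(S')$, so $\psi_U$ takes a single value $\kappa$ on these sets. Choose disjoint $S_1,\dots,S_{n-1}$ of size $r$ outside $U$. Apply $\psi$ to \eqref{relation} with $S_1$ replaced by $S_1\cup V$, and take the alternating sum over $V\subseteq U$. The term indexed by $I$ contributes $\kappa$ if $1\in I$ or $U=\emptyset$, and $0$ otherwise. Thus a positive multiple of $\kappa$ vanishes, and $\kappa=0$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{algebra}, a nonzero integer multiple of $\langle[r]\rangle$ is an integer combination of the vectors \eqref{relation}. Fix such an identity, depending only on $d$ and $r$, and choose $m$ so that all the sets in it lie in $[m-1]$. For $S\subseteq[m]$, define $B_S\colon\F^m\to\F$ by $B_S(u)=B(u_S,u_{[m]\setminus S})$.

Given disjoint nonempty $S_1,\dots,S_{n-1}\subseteq[m-1]$, let $S_n$ be the rest of $[m]$. The $d$-element subsets of $[n]$ containing $n$ are the complements of the $r$-element subsets of $[n-1]$. Hence
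\[
\sum_{\substack{I\subseteq[n-1]\\|I|=d}}B_{S_I}+\sum_{\substack{I\subseteq[n-1]\\|I|=r}}B_{S_I}
=\sum_{\substack{I\subseteq[n]\\|I|=d}}B_{S_I}+\sum_{\substack{I\subseteq[n-1]\\|I|=r}}\big(B_{S_I}-B_{[m]\setminus S_I}\big).
\]
By Lemmas \ref{weyl}, \ref{symmetry} and \ref{closure}, the right side multiplied by $c_1c_2$ is biased. Substitute $B_S$ for $\langle S\rangle$ in our fixed identity and use Lemma \ref{closure}(a) a bounded number of times. We find that $JB_{[r]}$ is biased for a nonzero integer $J=J(P,Q)$.

It remains to see what this says about $\phi$. The function $u\mapsto w(c_1u_{[r]})$ is s.p.d.\ on $\F^m$ and has large mean. Put
\[
M(u)=w(c_1u_{[r]})\,e\big(J\beta(c_1u_{[r]})\,u_{[m]\setminus[r]}\big).
\]
By Lemma \ref{correlation}, $\E\,WM$ is large for some $W$ of lower order. So $\E\,\square M$ is large by \eqref{box}. By \eqref{additive},
\[
\square M(h)=\rho(h_1,\dots,h_r)\,e\big(J\beta(c_1h_{[r]})\,h_{[m]\setminus[r]}\big),
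\]
where $0\le\rho\le1$ and $\rho$ vanishes unless $c_1h_{[r]}$ is a sum of $2^r$ elements of $A-A$. Let $Z$ be the set of such sums $z$ with $\beta(z)=0$. If $c_1h_{[r]}\notin Z$, then the average of $\square M(h)$ over $h_{r+1},\dots,h_m$ is $O(1/N)$. Thus $\E\,\square M\le|Z|/N+O(1/N)$, and $Z$ has large density.

By averaging over $t$, some set $A'=A\cap(Z+t)$ has large density. If $a=z+t$ and $a'=z'+t$ lie in $A'$, then \eqref{additive} and $2^{r+1}\le L$ give
\[
\phi(a)-\phi(a')=\beta(z-z')=\beta(z)-\beta(z')=0.
\]
So $\phi$ takes a single value $\xi$ on $A'$. By \eqref{spectrum}, the left side of
\[
\E_a|\wh{\Delta_aD}(\xi)|^2=\sum_\eta|\wh D(\eta+\xi)|^2|\wh D(\eta)|^2\le\|\wh D\|_\infty^2
\]
is large. By \eqref{Dhat}, $\|\wh{f_0}\|_\infty$ is large, and by \eqref{u2} so is $\|f_0\|_{U^2}$.
\end{proof}

This completes the proofs of Theorems \ref{control} and \ref{count}.

\appendix

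\section{Freiman Homomorphisms and the $U^3$ Norm}\label{app}

A map $\phi\colon A\to\F$ is a \emph{Freiman homomorphism of order $k$} if $\sum_{i\le k}\phi(a_i)=\sum_{i\le k}\phi(a_i')$ whenever $a_i,a_i'\in A$ and $\sum_{i\le k}a_i=\sum_{i\le k}a_i'$. The lemma below is due to Gowers \cite[Sections 6 and 7]{G}. We include its deduction from two standard facts \cite[Sections 2.5 and 6.5]{TV}. In both, $\Gamma$ is a finite nonempty subset of an abelian group and $R\ge2$.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers) If $x_1-x_2=x_3-x_4$ has at least $|\Gamma|^3/R$ solutions in $\Gamma$, then some $\Gamma'\subseteq\Gamma$ has $|\Gamma'|\ge R^{-O(1)}|\Gamma|$ and $|\Gamma'+\Gamma'|\le R^{O(1)}|\Gamma'|$.
\item (Pl\"unnecke--Ruzsa) If $|\Gamma+\Gamma|\le R|\Gamma|$, then $|k\Gamma-l\Gamma|\le R^{k+l}|\Gamma|$ for all $k,l\ge1$.
\end{itemize}

\begin{lemma}\label{freiman}
Let $L=O(1)$ be a positive integer, and let $D$ be $1$-bounded with $\|D\|_{U^3}$ large. Then there are a set $A\subseteq\F$ of large density and a Freiman homomorphism $\phi\colon A\to\F$ of order $2L$ satisfying \eqref{spectrum}.
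\end{lemma}

\begin{proof}
By \eqref{u2}, $\|D\|_{U^3}^8\le\E_a\|\wh{\Delta_aD}\|_\infty^2$. So there is $\phi\colon\F\to\F$ such that $|\wh{\Delta_aD}(\phi(a))|$ is large on a set $A_0$ of large density. For a suitable $1$-bounded $\lambda$ supported on $A_0$, it follows that $\E_{x,z}\ol{D(x)}D(z)M(x,z)$ is large, where $M(x,z)=\lambda(z-x)e(-\phi(z-x)x)$. By \eqref{box},
\[
\E_{x,x',z,z'}M(x,z)\ol{M(x,z')}\,\ol{M(x',z)}M(x',z')
\]
is large. Translate all four variables by $t$ and average over $t$. The only terms that survive have all four differences in $A_0$ and
\[
\phi(z-x)-\phi(z'-x)=\phi(z-x')-\phi(z'-x').
\]
Each quadruple of differences arises from $N$ tuples $(x,x',z,z')$. So the graph of $\phi|_{A_0}$ satisfies the Balog--Szemer\'edi--Gowers hypothesis with $1/R$ large. We obtain a set $A_1\subseteq A_0$ of large density such that the graph $\Gamma$ of $\phi|_{A_1}$ has $|\Gamma|/|\Gamma+\Gamma|$ large.

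Let $Y=\{\xi:(0,\xi)\in2L\Gamma-2L\Gamma\}$. The sets $\Gamma+(0,\xi)$ with $\xi\in Y$ are disjoint subsets of $(2L+1)\Gamma-2L\Gamma$, so $1/|Y|$ is large by the Pl\"unnecke--Ruzsa inequality. For each $\xi\ne0$, at most $N/(2|Y|)$ nonzero $t\in\F$ satisfy $\|t\xi/N\|_{\mathbb R/\Z}\le1/(4|Y|)$. We may therefore choose $t$ so that this inequality fails for every nonzero $\xi\in Y$.

Divide $\mathbb R/\Z$ into $8L|Y|$ equal arcs, and let $A$ consist of those $a\in A_1$ for which $t\phi(a)/N$ lies in the most popular arc. Then $A$ has large density. If $\sum_{i\le2L}a_i=\sum_{i\le2L}a_i'$ with $a_i,a_i'\in A$, then $\xi=\sum_i(\phi(a_i)-\phi(a_i'))$ lies in $Y$ and satisfies $\|t\xi/N\|_{\mathbb R/\Z}\le1/(4|Y|)$. Hence $\xi=0$.
\end{proof}

\end{document}
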